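# A short proof of the $\mathcal R$-boundedness theorem for the two-phase Stokes resolvent problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maryani and Saito constructed $\mathcal R$-bounded solution operators for the two-phase Stokes resolvent problem with variable viscosity in uniform $W_r^{2-1/r}$ domains. We give a short proof of the full theorem. It quotes no result on the Stokes equations and computes no Lopatinskii determinant. The only boundary value problems it solves locally have flat boundary and constant coefficients.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a domain whose boundary consists of two disjoint, possibly empty, parts $\Gamma_+$ and $\Gamma_-$. A nonempty hypersurface $\Gamma\subset\Omega$ divides it into two domains $\Omega_\pm$ with $\partial\Omega_\pm=\Gamma\cup\Gamma_\pm$. Put $\dot\Omega=\Omega_+\cup\Omega_-$, and let $n$ be the outer unit normal of $\Omega_+$.

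We write $[\![v]\!]=v_+-v_-$, where $v_\pm$ is the trace from $\Omega_\pm$ and a missing trace counts as zero. Thus $[\![v]\!]=\pm v_\pm$ on $\Gamma_\pm$. The pairing $(v,w)=\int v\cdot w$ is bilinear.

The density $\rho$ equals a constant $\rho_\pm>0$ in $\Omega_\pm$, and the viscosity $\mu$ equals a function $\mu_\pm$ there. Set
$$\nu=\mu/\rho,\qquad Du=\nabla u+(\nabla u)^T,\qquad T(u,\theta)=\mu Du-\theta I.$$
For $\lambda\in\Sigma_{\varepsilon,\lambda_0}=\{|\arg\lambda|\le\pi-\varepsilon,\ |\lambda|\ge\lambda_0\}$ we consider
$$
\begin{gathered}
\lambda u-\rho^{-1}\operatorname{Div}T(u,\theta)=f,\qquad \operatorname{div}u=g\quad\text{in }\dot\Omega,\\
[\![T(u,\theta)n]\!]=[\![h]\!]\ \text{ on }\Gamma,\qquad T(u,\theta)n=k\ \text{ on }\Gamma_+,\qquad [\![u]\!]=0\ \text{ on }\partial\Omega_-.
\end{gathered}\tag{S}
$$

For $1<q<\infty$ and $q'=q/(q-1)$, let
$$V_q=\{\varphi\in W^1_q(\dot\Omega):[\![\varphi]\!]=0\text{ on }\partial\Omega_+\}=\{\varphi\in W_q^1(\Omega):\varphi|_{\Gamma_+}=0\}.$$
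Let $\mathcal W_q$ be the closure of $V_q$ in the homogeneous Sobolev space of functions vanishing on $\Gamma_+$, normed by $\|\nabla\varphi\|_{L_q}$. This is the space $\mathcal W^1_q(\Omega)$ of [MS]. Put
$$J_q=\{w\in L_q(\Omega)^N:(w,\nabla\varphi)=0\text{ for all }\varphi\in V_{q'}\},\qquad \mathcal P_q=W^1_q(\dot\Omega)+\mathcal W_q.$$
By density, $J_q$ also annihilates $\nabla\mathcal W_{q'}$. The space $\mathcal P_q$ carries the sum norm. If $\Gamma_+=\emptyset$, both $\mathcal W_q$ and $\mathcal P_q$ are taken modulo constants.

Assume $N<r<\infty$, $\max(q,q')\le r$, and the following.

**(a)** $\Omega_\pm$ are uniform $W_r^{2-1/r}$ domains. That is, in a ball of fixed radius about each boundary point, after relabelling the axes, the domain is an epigraph and its boundary is the graph. The defining function has uniformly bounded $W_r^{2-1/r}$ norm on an $(N-1)$-ball of fixed radius.

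**(b)** For $p\in\{q,q'\}$ and $f\in L_p(\Omega)^N$, there is a unique $\theta\in\mathcal W_p$ with $f-\rho^{-1}\nabla\theta\in J_p$, and $\|\nabla\theta\|_{L_p}\le C\|f\|_{L_p}$. This is the weak elliptic transmission problem.

**(c)** The functions $\mu_\pm$ are uniformly continuous on $\mathbb R^N$ and lie between positive constants. The norms $\|\nabla\mu_\pm\|_{L_r(B)}$ are uniformly bounded over balls $B$ of a fixed radius.

Call $f,\mathfrak g\in L_q(\dot\Omega)^N$, $g\in W_q^1(\dot\Omega)$, $h\in W^1_q(\dot\Omega)^N$, $k\in W^1_q(\Omega_+)^N$ *admissible* if
$$(g,\varphi)=-(\mathfrak g,\nabla\varphi)\qquad\text{for all }\varphi\in V_{q'}.\tag{1}$$
For such data put
$$X_\lambda=(f,\ \nabla g,\ \lambda^{1/2}g,\ \lambda\mathfrak g,\ g,\ \nabla h,\ \lambda^{1/2}h,\ h,\ \nabla k,\ \lambda^{1/2}k,\ k).$$
Let $\mathcal X_q$ be the space of all $(X_1,\dots,X_{11})$ with entries of these sizes and no relations between them. The entries $X_5,X_8,X_{11}$ lie in $W_q^1$ and the others in $L_q$. The first eight are defined on $\dot\Omega$ and the last three on $\Omega_+$.

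An operator family is *$\mathcal R$-bounded* if $\mathbb E\|\sum\pm T_jx_j\|^q\le C\,\mathbb E\|\sum\pm x_j\|^q$ for all finite choices of members $T_j$ and vectors $x_j$. Here $\mathbb E$ averages over the signs.

**Theorem 1** (Maryani–Saito [MS, Theorem 1.6]). *For each $0<\varepsilon<\pi/2$ there is $\lambda_0\ge1$ with the following properties.*

1. *There are holomorphic families $\mathbf A(\lambda)\in\mathcal L(\mathcal X_q,W_q^2(\dot\Omega)^N)$ and $\mathbf P(\lambda)\in\mathcal L(\mathcal X_q,\mathcal P_q)$ on $\Sigma_{\varepsilon,\lambda_0}$ such that $(\mathbf A(\lambda)X_\lambda,\mathbf P(\lambda)X_\lambda)$ solves (S) for all admissible data. With*
$$\mathbf T(\lambda)=\big(\nabla^2\mathbf A(\lambda),\ \lambda^{1/2}\nabla\mathbf A(\lambda),\ \lambda\mathbf A(\lambda),\ \nabla\mathbf P(\lambda)\big),$$
*the families $\mathbf T(\lambda)$ and $\lambda\mathbf T'(\lambda)$, $\lambda\in\Sigma_{\varepsilon,\lambda_0}$, are $\mathcal R$-bounded from $\mathcal X_q$ to $L_q(\dot\Omega)$.*
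2. *If $\lambda\in\Sigma_{\varepsilon,\lambda_0}$, and $u\in W_q^2(\dot\Omega)^N\cap J_q$, $\theta\in\mathcal P_q$ solve (S) with zero data, then $u=0$.*

### 1.2 Previous work

The proof in [MS] extends Shibata's one-phase argument [Sh] and uses the flat-interface analysis of Shibata and Shimizu [SS]. It is the only proof in this generality known to me. See [SSa] for an exposition of the $\mathcal R$-boundedness approach to two-phase problems.

Kajiwara [K] shortened the flat-interface computation, still using explicit formulas and the determinant of [SS]. Bounded domains with smoother boundaries are treated in [PS]. For one fluid in a uniform $C^3$ domain, Geissert, Heck, Hieber and Sawada [GHHS] showed that solvability of the weak Neumann problem implies maximal regularity.

### 1.3 What is new

The statement is that of [MS], and the contribution is the proof. Like [MS], we pass to a reduced Stokes problem in the sense of Grubb and Solonnikov [GS]. Four changes remove most of the work.

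1. **The reduction uses $\nu\nabla\operatorname{div}u$ in place of $\nabla\operatorname{div}u$.** In each flat phase the problem then consists of scalar heat resolvent equations and one harmonic function. Their boundary values are coupled by a square matrix, which need only be shown injective. One lemma covers the interface, the free boundary and the wall. It replaces [MS, §3] and the results imported there and in [MS, §5] from [SS] and [Sh].
2. **Hypothesis (b) is applied once, before localizing.** The local pressures are then small by the trace inequality. This replaces the pressure estimates of [MS, §5.4], which need second-order regularity for a curved transmission problem.
3. **Flat solutions are glued directly.** The bent-space theory of [MS, §4] is not needed, and there is only one iteration. Linearity and holomorphy follow afterwards from uniqueness.
4. **The divergence equation is recovered by duality from the reduced problem itself.** No divergence solver is needed, and neither is the auxiliary resolvent theory of [MS, Propositions 2.1 and 3.10].

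Several ingredients are borrowed. For one fluid, reduced problems and harmonic pressures appear in [GS] and [LLP], and a variable-viscosity reduction appears in [AT]. Checking a boundary symbol by an energy identity, and bounding its inverse by homogeneity and compactness, are standard in parabolic theory; see [PS]. The square-function form of $\mathcal R$-boundedness is also standard. Liang [L] recently used it for the one-phase Dirichlet problem in bounded $C^1$ domains.

## 2. Preliminaries

### 2.1 Tuples and classical tools

Fix $\lambda_1,\dots,\lambda_m\in\Sigma_{\varepsilon,\lambda_0}$ with $\lambda_0\ge1$. Unless stated otherwise, data, unknowns and test functions are tuples $v=(v^1,\dots,v^m)$, and $\lambda v=(\lambda_jv^j)_j$. Equations hold member by member, and pairings are summed over $j$. Lebesgue norms are taken of $|v|=(\sum_j|v^j|^2)^{1/2}$.

Write $\|\cdot\|$ for the $L_q$ norm, and put
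$$\|v\|_{1,\lambda}=\|\lambda^{1/2}v\|+\|\nabla v\|,\qquad \|v\|_{2,\lambda}=\|\lambda v\|+\|\lambda^{1/2}\nabla v\|+\|\nabla^2v\|,$$
$$\kappa=1-N/r,\qquad \tau=\lambda_0^{-1/(2q')}.$$
Constants $C$ are independent of $m$, the $\lambda_j$, $\lambda_0$, and the position and size $\delta$ of the patches used below. Constants $C_\delta$ may also depend on $\delta$.

Besides the Sobolev and Poincaré inequalities, we use the following classical facts.

**(F1)** By Khintchine's inequality and Fubini's theorem, $\|v\|^q\simeq\mathbb E\|\sum\pm v^j\|_{L_q}^q$. So $\mathcal R$-boundedness between $L_q$ or $W^1_q$ spaces is the same as a uniform bound on tuples. Also, every $L_q$ inequality between linear expressions not involving $\lambda$ extends to tuples.

**(F2)** Suppose matrix symbols on $\mathbb R^d\setminus\{0\}$ satisfy $|\partial^\gamma M_j(\xi)|\le C|\xi|^{-|\gamma|}$ for $|\gamma|\le d$, uniformly in $j$. Then the multiplier that applies $M_j$ to $v^j$ is bounded on $L_q$ tuples. This is Mikhlin's theorem for Hilbert-space-valued functions [BL, Theorem 6.1.6]. In particular it applies to
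$$\lambda(\lambda-\Delta)^{-1},\qquad\lambda^{1/2}\nabla(\lambda-\Delta)^{-1},\qquad\nabla^2(\lambda-\Delta)^{-1},\tag{2}$$
uniformly for $\lambda_j\neq0$ with $|\arg\lambda_j|\le\pi-\varepsilon$.

**(F3)** If $c\in W^1_q(\mathbb R^N_+)$ and $p$ is the Poisson integral of its trace, then
$$\|\nabla p\|\le C\|c\|_{W^1_q},\qquad \sup_{t>0}\|p(\cdot,t)\|\le\|c(\cdot,0)\|.$$
See [St, Chapter V §5 and Chapter VI §4].

**(F4)** A uniformly Lipschitz domain has a linear extension operator $E$ bounded on both $L_q$ and $W_q^1$ [St, Chapter VI, Theorem 5]. Every $\psi\in W_r^{2-1/r}(\mathbb R^{N-1})$ is the trace of some $\tilde\psi\in W^2_r(\mathbb R^N)$, of comparable norm, with $\partial_N\tilde\psi(\cdot,0)=0$ [T, §2.7.2].

Integrating $\partial_N|v|^q$ over a half-space gives $\|v(\cdot,0)\|^q\le q\|v\|^{q-1}\|\partial_Nv\|$. Hence
$$\|v(\cdot,0)\|\le C\tau\|v\|_{1,\lambda}.\tag{3}$$
Also $\|v\|\le\tau\|v\|_{1,\lambda}$ and $\|v\|_{1,\lambda}\le\tau\|v\|_{2,\lambda}$.

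**Lemma 2.** *Let $\nu$ be a constant in a fixed compact subset of $(0,\infty)$. For $f\in L_q(\mathbb R_+^N)$ and $b\in W_q^1(\mathbb R_+^N)$, the problem*
$$(\lambda-\nu\Delta)v=f\ \text{ in }\mathbb R_+^N,\qquad\partial_Nv=b\ \text{ on }x_N=0$$
*has a unique solution in $W_q^2$, and $\|v\|_{2,\lambda}\le C(\|f\|+\|b\|_{1,\lambda})$. With the boundary condition $v=0$ instead, there is a solution with $\|v\|_{2,\lambda}\le C\|f\|$.*

*Proof.* Dividing by $\nu$, we may take $\nu=1$. Superscripts $e$ and $o$ denote even and odd extension. The Dirichlet solution is $(\lambda-\Delta)^{-1}f^o$. For the Neumann problem put
$$v=(\lambda-\Delta)^{-1}\big((f+\partial_Nb)^e-\partial_N(b^o)\big).$$
Tangential derivatives $\nabla'$ commute with odd extension, so (2) bounds $\lambda v$, $\lambda^{1/2}\nabla v$ and $\nabla\nabla'v$.

The function $v$ is even and satisfies $(\lambda-\Delta)v=f^e-2b(\cdot,0)\,\delta_{\{x_N=0\}}$. This equation bounds $\partial_N^2v$ in the half-space and gives the boundary condition. Uniqueness follows by even reflection. ∎

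### 2.2 Charts

Write $B_\delta$ for the ball of radius $\delta$ about $0$. For $x_0\in\partial\Omega_+\cup\partial\Omega_-$, put $H_\pm=\{\pm x_N>0\}$ if $x_0\in\partial\Omega_\pm$, and $H_\pm=\emptyset$ otherwise. We call $H=H_+\cup H_-$ the *flat model* at $x_0$.

**Lemma 3.** *The distance from $\Gamma$ to $\partial\Omega$ is positive. There is $\delta_0\in(0,1)$ such that, after a rigid motion taking $x_0$ to $0$, there is a $C^1$ diffeomorphism $\Phi$ defined on $B_{\delta_0}$ with*
$$\Phi(0)=0,\qquad\|\nabla^2\Phi\|_{L_r}\le C,\qquad|\nabla\Phi(x)-I|\le C|x|^\kappa\le\tfrac12,$$
*and $\Phi(H_\pm\cap B_{\delta_0})=\Omega_\pm\cap\Phi(B_{\delta_0})$ whenever $H_\pm\ne\emptyset$. It maps $B_{\delta_0}\cap\{x_N=0\}$ into whichever of $\Gamma,\Gamma_+,\Gamma_-$ contains $x_0$.*

*Proof.* Write a domain $\Omega_\pm$ adjacent to $x_0=0$ locally as $\{x_N>\psi(x')\}$. Cut off $\psi$, extend it by (F4), and put $\Psi(x)=x+\tilde\psi(x)e_N$. By Morrey's inequality, $\nabla\Psi$ is uniformly $\kappa$-Hölder.

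On a ball of uniform radius, $\Psi$ is therefore increasing along vertical lines. So it maps the two half-balls to the two sides of the graph. The shear $L=\nabla\Psi(0)$ and its inverse are uniformly bounded. Take $\Phi=\Psi\circ L^{-1}$, so that $\nabla\Phi(0)=I$, and rotate the tangent plane to $\{x_N=0\}$ with the appropriate orientation.

The sets $\Gamma=\partial\Omega_+\cap\partial\Omega_-$ and $\Gamma_\pm=\partial\Omega_\pm\cap\partial\Omega$ are closed and disjoint. Hence the connected boundary piece in a chart lies in just one of them. Applying this to both $\Omega_+$ and $\Omega_-$ at points of $\Gamma$ gives $\operatorname{dist}(\Gamma,\partial\Omega)>0$. For $x_0\in\Gamma$ and uniformly small $\delta_0$, the two sides of the chart are therefore $\Omega_+$ and $\Omega_-$. ∎

## 3. The reduced problem implies the theorem

A *datum* is any quadruple $F=(f,G,g,h)$ with $f,G\in L_q(\dot\Omega)^N$, $g\in W_q^1(\dot\Omega)$ and $h\in W_q^1(\dot\Omega)^N$. No compatibility is required. Put
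$$\|F\|=\|f\|+\|G\|+\|g\|_{1,\lambda}+\|h\|_{1,\lambda}.$$
The *reduced problem* (R) is
$$\lambda u-\rho^{-1}\operatorname{Div}T(u,\theta)=f\quad\text{in }\dot\Omega,\tag{R1}$$
$$\lambda u-\nu\nabla\operatorname{div}u-G\in J_q,\tag{R2}$$
$$[\![T(u,\theta)n]\!]=[\![h]\!],\qquad[\![\operatorname{div}u]\!]=[\![g]\!]\quad\text{on }\partial\Omega_+,\tag{R3}$$
$$[\![u]\!]=0\quad\text{on }\partial\Omega_-.\tag{R4}$$

**Proposition 4.** *If $\lambda_0$ is large enough, then for every datum $F$, problem (R) has a solution with*
$$\|u\|_{2,\lambda}+\|\theta\|_{\mathcal P_q}\le C\|F\|.$$

We prove this in Sections 4 and 5.

*Proof of Theorem 1.* The hypotheses are symmetric in $q$ and $q'$. Choose $\lambda_0$ so that Proposition 4 holds for both exponents on $\Sigma=\Sigma_{\varepsilon/2,\lambda_0}$. In Steps 1–3 we take $m=1$ and $\lambda\in\Sigma$. Integrations by parts are justified by cutting off at infinity.

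**Step 1: the divergence.** Suppose that (1) holds and that $(u,\theta)$ solves (R) with $G=\lambda\mathfrak g-\nu\nabla g$. We claim that $\operatorname{div}u=g$.

By (R3), $e=\operatorname{div}u-g$ lies in $V_q$. By (R4), $(u,\nabla\varphi)=-(\operatorname{div}u,\varphi)$ for $\varphi\in V_{q'}$. So (R2) and (1) give
$$\lambda(e,\varphi)+(\nu\nabla e,\nabla\varphi)=0\qquad(\varphi\in V_{q'}).\tag{4}$$
Given $\psi\in L_{q'}(\Omega)^N$, solve (R) with exponent $q'$ and datum $(0,\psi,0,0)$. The divergence $d$ of that velocity lies in $V_{q'}$. Testing its equation (R2) with $e$, and then using (4), yields
$$(\psi,\nabla e)=-\lambda(d,e)-(\nu\nabla d,\nabla e)=0.$$
Thus $\nabla e=0$, and (4) gives $e=0$.

In particular, a solution with datum $(f,0,0,0)$ has $\operatorname{div}u=0$, and then $u\in J_q$ by (R2). The same holds for $q'$.

**Step 2: uniqueness.** Let $(u,\theta)$ be as in assertion 2. Given $\psi\in L_{q'}(\Omega)^N$, let $(v,\pi)$ solve (R) with exponent $q'$ and datum $(\psi,0,0,0)$. Then $u\in J_q$ and $v\in J_{q'}$, and both are divergence free.

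The $\mathcal W$-parts of the two pressures have no jump on $\partial\Omega_+$, and their gradients are annihilated by $J_{q'}$ and $J_q$ respectively. Integrating the remaining terms by parts gives
$$(\rho\psi,u)=\lambda(\rho v,u)+\tfrac12(\mu Dv,Du)=\big(v,\lambda\rho u-\operatorname{Div}T(u,\theta)\big)=0.$$
Hence $u=0$, which proves assertion 2.

By Step 1, a solution of (R) with zero datum therefore has $u=0$. Then $\nabla\theta=0$ and $[\![\theta]\!]=0$ on $\partial\Omega_+$, so $\theta=0$ in $\mathcal P_q$.

**Step 3: holomorphy.** Problem (R) now has a unique, hence linear, solution operator $S(\lambda)$. By Proposition 4 it is locally bounded in $\lambda$. With $\iota(u,\theta)=(u,u,0,0)$, uniqueness gives
$$S(\lambda')-S(\lambda)=(\lambda-\lambda')\,S(\lambda)\,\iota\,S(\lambda').$$
So $S$ is norm continuous, and is holomorphic in the interior of $\Sigma$. Uniqueness also shows that the tuple in Proposition 4 is $(S(\lambda_j)F^j)_j$.

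**Step 4: the operators.** For $a\in L_q(\dot\Omega)$ and $b\in W_q^1(\dot\Omega)$ define, on each $\Omega_\pm$ separately,
$$Q_\lambda(a,b)=(\lambda-\Delta)^{-1}\big(\lambda^{1/2}Ea-\operatorname{div}\nabla Eb\big)\big|_{\Omega_\pm}.$$
This is holomorphic in $\lambda$, and $Q_\lambda(\lambda^{1/2}b,b)=b$. By (2), on tuples,
$$\|Q_\lambda(a,b)\|_{1,\lambda}\le C(\|a\|+\|b\|_{W_q^1}).\tag{5}$$
Choose a bounded Lipschitz function $\chi$ equal to $1$ on $\Gamma$ and to $0$ on $\partial\Omega$. Extend $X_{10}$ and $X_{11}$ by zero to $\Omega_-$. Define $(\mathbf A(\lambda)X,\mathbf P(\lambda)X)$ to be
$$S(\lambda)\Big(X_1,\ X_4-\nu X_2,\ Q_\lambda(X_3,X_5),\ \chi Q_\lambda(X_7,X_8)+(1-\chi)Q_\lambda(X_{10},X_{11})\Big).$$
For $X=X_\lambda$, the datum here is $(f,\ \lambda\mathfrak g-\nu\nabla g,\ g,\ \chi h+(1-\chi)k)$. So Step 1 gives a solution of (S). Proposition 4, (5) and (F1) show that $\mathbf T$ is $\mathcal R$-bounded on $\Sigma$.

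Finally, let $c=\frac12\sin(\varepsilon/2)$. For $\lambda\in\Sigma_{\varepsilon,2\lambda_0}$, the disc $|z-\lambda|\le c|\lambda|$ lies in the interior of $\Sigma$. Cauchy's formula gives
$$\lambda\mathbf T'(\lambda)=\frac1{2\pi c}\int_0^{2\pi}e^{-it}\,\mathbf T\big(\lambda(1+ce^{it})\big)\,dt.$$
By Minkowski's inequality this family is $\mathcal R$-bounded too. The theorem follows, with $2\lambda_0$ in place of $\lambda_0$. ∎

## 4. The flat problem

Let $H$ be one of the three flat models, with $n=-e_N$, or let $H=\mathbb R^N$ be filled with one fluid. Take the viscosities constant, within the bounds in (c). Define $V_{q'}$, $J_q$ and (R) as before, with $H_\pm$ in place of $\Omega_\pm$.

**Lemma 5.** *For every datum of the form $F=(f,f,g,h)$ on $H$, there are $u,\theta$ satisfying (R), and a function $\theta^*$ with the same one-sided traces as $\theta$, such that*
$$\|u\|_{2,\lambda}+\|\nabla\theta\|+\|\theta^*\|_{1,\lambda}\le C\|F\|,\tag{6}$$
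$$\|\theta\|_{L_q(H\cap\{|x_N|<1\})}+\|(\theta,\nabla u)\|_{L_q(\partial H)}\le C\tau\|F\|.\tag{7}$$
*The boundary norm includes the traces from each side.*

*Proof.* **Step 1: decoupling.** We seek the pressure in the form
$$\theta=\mu(\operatorname{div}u+p),$$
where, in each half-space, $p$ is a Poisson integral as in (F3). Then (R1) becomes
$$(\lambda-\nu\Delta)u=f-\nu\nabla p.\tag{8}$$
The field in (R2) becomes $w=\nu(\Delta u-\nabla\operatorname{div}u-\nabla p)$.

For $H=\mathbb R^N$, take $p=0$, $u=(\lambda-\nu\Delta)^{-1}f$ and $\theta^*=\theta$. Then $w$ is divergence free, and (2) proves the lemma. Assume from now on that $H$ has a boundary.

Let $s=\pm1$ be the sign of $x_N$. Let $R$ be the vector of tangential Riesz transforms, with symbol $i\xi/|\xi|$ for $\xi\in\mathbb R^{N-1}$. A Poisson integral satisfies
$$\nabla'p=-s\,\partial_NRp,\qquad\partial_Np=s\operatorname{div}'Rp.$$
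Hence $w=\nu\operatorname{Div}W$, where $W$ is the antisymmetric matrix given for $i,j<N$ by
$$W_{ij}=\partial_ju_i-\partial_iu_j,\qquad W_{iN}=\omega_i,\qquad\omega=\partial_Nu'-\nabla'u_N+sRp.$$
By antisymmetry, for $\varphi\in C_c^\infty(\mathbb R^N)$,
$$(w,\nabla\varphi)=-\int_{x_N=0}[\![\nu\omega]\!]\cdot\nabla'\varphi\,dx'.$$
If $H_-=\emptyset$, the test functions in $V_{q'}$ vanish on the boundary, and (R2) follows by density. Otherwise (R2) follows from $R\cdot[\![\nu\omega]\!]=0$, because $\nabla'\varphi=R|\nabla'|\varphi$.

It therefore suffices to solve (8) with the boundary conditions
$$[\![\mu(Du-(\operatorname{div}u+p)I)e_N]\!]=-[\![h]\!],\qquad[\![\operatorname{div}u]\!]=[\![g]\!]\qquad\text{if }H_+\ne\emptyset,\tag{9}$$
$$[\![u]\!]=0,\qquad R\cdot[\![\nu\omega]\!]=0\qquad\text{if }H_-\ne\emptyset.\tag{10}$$
There are $N+1$ conditions for each half-space present.

In each half-space, subtract from $u$ the solution $u_0$ of $(\lambda-\nu\Delta)u_0=f$ with zero trace, given by Lemma 2. This removes $f$ and preserves the condition $[\![u]\!]=0$. After reflecting functions on $H_-$, the new right-hand sides of (9) and (10) form the trace of a vector $y$ on $\mathbb R_+^N$ with
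$$\|y\|_{1,\lambda}\le C\|F\|.$$
The entries of $y$ corresponding to $[\![u]\!]$ are zero.

**Step 2: the boundary matrix.** Take the Fourier transform in $x'$, and put
$$\alpha=|\xi|,\qquad\sigma=\xi/|\xi|,\qquad\beta=\beta_s=(\lambda/\nu_s+\alpha^2)^{1/2},\qquad t=|x_N|,$$
with $\operatorname{Re}\beta>0$. On side $s$, prescribe the boundary values $\partial_N\hat u=b$ and $\hat p=c$. The decaying solution of (8) with $f=0$ is
$$\hat p=ce^{-\alpha t},\qquad\hat u=ae^{-\beta t}-c\alpha\,(i\sigma,-s)\frac{e^{-\alpha t}-e^{-\beta t}}{\beta^2-\alpha^2},\tag{11}$$
where
$$a=-\frac1\beta\Big(sb+\frac{c\alpha}{\alpha+\beta}(i\sigma,-s)\Big).$$
For $\lambda=0$, read the quotient in (11) as $te^{-\alpha t}/(2\alpha)$.

Multiply the condition on $[\![u]\!]$ by $\beta_-$. The left-hand sides of (9) and (10) then take the form
$$M(\lambda,\alpha,\sigma)z,\qquad z=(b_s,c_s)_s,$$
with a square matrix $M$. The boundary values of $\hat u$ and $\widehat{\nabla'u}$ are $a$ and $i\alpha\,a\otimes\sigma$. So the entries of $M$ are polynomials in
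$$\mu_s,\quad\nu_s,\quad\sigma,\quad\alpha/\beta_s,\quad\alpha/(\alpha+\beta_s),\quad\beta_-/\beta_s.$$
Thus $M$ is invariant under $(\lambda,\alpha)\mapsto(\ell^2\lambda,\ell\alpha)$ for $\ell>0$. It is smooth on the set
$$\lambda=0\ \text{ or }\ |\arg\lambda|\le\pi-\varepsilon,\qquad\alpha\ge0,\qquad(\lambda,\alpha)\ne(0,0),\qquad|\sigma|=1.$$
We show that $Mz=0$ implies $z=0$ at every point of this set.

*Case $\alpha>0$.* Consider (11), dropping the hats and writing $\nabla=(i\xi,\partial_N)$. Put $d=\operatorname{div}u$. By Step 1, $w=\lambda u-\nu\nabla d$ satisfies $\operatorname{div}w=0$ and $w_N=-\nu\,i\xi\cdot\omega$. In particular $(\lambda-\nu\Delta)d=0$.

If $H_+\neq\emptyset$, then $[\![d]\!]=0$ by (9). If $H_-\ne\emptyset$, then $[\![\nu\partial_Nd]\!]=[\![\lambda u_N-w_N]\!]=0$ by (10). So in all three models $[\![\nu\,\partial_Nd\,\bar d]\!]=0$, and integration in $x_N$ gives
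$$\lambda\int|d|^2+\int\nu|\nabla d|^2=0.$$
Since $\lambda$ is not a negative real number, $\nabla d=0$. Hence $d=0$.

In the same way, (9) and (10) give $[\![T(u,\theta)e_N\cdot\bar u]\!]=0$. Testing (R1) with $\rho\bar u$ yields
$$\lambda\int\rho|u|^2+\tfrac12\int\mu|Du|^2=0.$$
Thus $Du=0$. Its last column and the decay of $u$ give first $u_N=0$ and then $u'=0$. By (8), $p=0$. So $z=0$.

*Case $\alpha=0$.* Now $a=-sb/\beta$, and the conditions read
$$[\![\mu b']\!]=0,\qquad[\![\mu(b_N-c)]\!]=0,\qquad[\![b_N]\!]=0\qquad\text{if }H_+\ne\emptyset,$$
$$[\![a]\!]=0,\qquad[\![\nu(i\sigma\cdot b'-sc)]\!]=0\qquad\text{if }H_-\ne\emptyset.$$
With one half-space, these give $b=0$ and $c=0$ at once. With two, $b_\pm=\mp\beta_\pm a$ for a common $a$, and
$$(\mu_+\beta_++\mu_-\beta_-)a'=0,\qquad(\beta_++\beta_-)a_N=0.$$
Since $\operatorname{Re}\beta_\pm>0$, we get $b_\pm=0$. The remaining equations are $\mu_+c_+=\mu_-c_-$ and $\nu_+c_++\nu_-c_-=0$. They force $c_\pm=0$.

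So $M^{-1}$ is smooth on the compact set where $|\lambda|+\alpha^2=1$, with the viscosities included among the parameters. By homogeneity,
$$|\partial_\alpha^j\partial_\sigma^\gamma M^{-1}|\le C_{j,\gamma}(|\lambda|^{1/2}+\alpha)^{-j}\le C_{j,\gamma}\,\alpha^{-j}.$$
By the chain rule, $M^{-1}(\lambda,|\xi|,\xi/|\xi|)$ satisfies the hypothesis of (F2) on $\mathbb R^{N-1}$.

**Step 3: the solution.** Apply this tangential multiplier to $y(\cdot,x_N)$ for each $x_N>0$. It commutes with $\nabla$ and $\lambda^{1/2}$. We obtain functions $(b_s,c_s)$, which we reflect to $H_-$ when $s=-1$, with
$$\|b\|_{1,\lambda}+\|c\|_{1,\lambda}\le C\|F\|.$$
Let $p$ be the Poisson integral of the trace of $c$. By Lemma 2, solve $(\lambda-\nu\Delta)v=-\nu\nabla p$ in each half-space, with $\partial_Nv=b$ on the boundary. Put
$$u=u_0+v,\qquad\theta=\mu(\operatorname{div}u+p),\qquad\theta^*=\mu(\operatorname{div}u+c).$$
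Lemma 2 and (F3) give (6). Then (3) and (F3) give (7).

It remains to check the boundary conditions for $(v,p)$. Suppose first that $y$ is the restriction of a Schwartz function whose tangential Fourier support is a compact subset of $\{\xi\ne0\}$. By uniqueness in Lemma 2, $(v,p)$ is given by (11), so the conditions hold by the definition of $M$. Such functions are dense in $W_q^1(\mathbb R_+^N)$, and the zero entries of $y$ can be kept zero. The general case follows by continuity. ∎

## 5. Proof of Proposition 4

Let $0<\delta<\delta_0/2$. A *patch of size $\delta$* is one of the following:

- a boundary point $x_0$, with its flat model $H$ and its chart $\Phi$ from Lemma 3;
- a point $x_0$ whose ball of radius $2\delta$ lies in $\Omega_+$ or $\Omega_-$, with $H=\mathbb R^N$ and $\Phi=\mathrm{id}$.

Problem (R) is invariant under rigid motions, so we work in the coordinates of the patch, with $x_0=0$.

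**Lemma 6.** *Let $\lambda_0$ be large, depending on $\delta$ but not on the patch. Let $F=(f,f,g,h)$ be a datum on $\dot\Omega$ vanishing outside $\Phi(H\cap B_\delta)$. Then there are $u,\theta$ and a datum $F'$, all vanishing outside $\Phi(H\cap B_{2\delta})$, such that $(u,\theta)$ solves (R) with datum $F+F'$, and*
$$\|u\|_{2,\lambda}+\|\theta\|_{W_q^1}\le C\|F\|,\qquad\|F'\|\le C\delta^\kappa\|F\|.$$

*Proof.* Write $U=H\cap B_{2\delta}$. A superscript $0$ means that the viscosities are frozen at $\mu_\pm(x_0)$. Let $(v,\pi,\pi^*)$ be given by Lemma 5 for these viscosities and the datum $F\circ\Phi$, extended by zero.

Choose $\eta\in C_c^\infty(B_{2\delta})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\delta$. Put
$$(\tilde v,\tilde\pi,\tilde\pi^*)=\eta\,(v,\pi,\pi^*),\qquad(u,\theta)=(\tilde v,\tilde\pi)\circ\Phi^{-1},$$
and extend $(u,\theta)$ by zero. Then (R4) holds. By (6) and (7),
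$$\|\tilde v\|_{2,\lambda}+\|\tilde\pi\|_{W_q^1}+\|\tilde\pi^*\|_{1,\lambda}\le(C+C_\delta\tau)\|F\|.\tag{12}$$

**Errors from the cutoff.** Multiplication by $\eta$ does not change the datum. The commutators with $\eta$ in (R1) and (R2) are supported in $B_{2\delta}$ and bounded pointwise by $C_\delta(|v|+|\nabla v|+|\pi|)$. Those in (R3) are
$$-\mu^0(v\otimes\nabla\eta+\nabla\eta\otimes v)e_N\qquad\text{and}\qquad v\cdot\nabla\eta.$$
By (6) and (7), all of these have size at most $C_\delta\tau\|F\|$ in the corresponding data norms.

There is one more error in (R2). The field $w=\lambda v-\nu^0\nabla\operatorname{div}v-f\circ\Phi$ lies in $J_q(H)$, but $\eta w$ need not.

Let $\varphi\in W^1_{q'}(U)$ satisfy $[\![\varphi]\!]=0$ on $\partial H_+\cap B_{2\delta}$. Let $\varphi_0=0$ if $x_0\in\Gamma_+$, and let $\varphi_0$ be the mean of $\varphi$ over $U$ otherwise. Then $\eta(\varphi-\varphi_0)\in V_{q'}(H)$, so
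$$(\eta w,\nabla\varphi)=-\big(w,(\varphi-\varphi_0)\nabla\eta\big).$$
By (R1), $w=\operatorname{Div}Y$ with $Y=\rho^{-1}T^0(v,\pi)-\nu^0(\operatorname{div}v)I$. Integrate by parts in each phase, and apply the trace and Poincaré inequalities to $\varphi-\varphi_0$. This gives
$$|(\eta w,\nabla\varphi)|\le C_\delta\big(\|Y\|_{L_q(U)}+\|Y\|_{L_q(\partial H)}\big)\|\nabla\varphi\|_{L_{q'}(U)}.$$
By (6) and (7), the bracket is at most $C\tau\|F\|$. Adding the commutator, we find that $Z^0=\lambda\tilde v-\nu^0\nabla\operatorname{div}\tilde v-f\circ\Phi$ satisfies
$$|(Z^0,\nabla\varphi)|\le C_\delta\tau\|F\|\,\|\nabla\varphi\|_{L_{q'}(U)}.\tag{13}$$

Now take $\lambda_0$ so large that $C_\delta\tau\le\delta^\kappa$ in all these estimates. Then (12) gives the asserted bound on $(u,\theta)$.

**Errors from the chart and the viscosity.** Let $a$ denote any scalar or tensor coefficient with
$$\|a\|_{L_\infty(U)}\le C\delta^\kappa,\qquad\|\nabla a\|_{L_r(U)}\le C.$$
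Sums and products of such coefficients are of the same kind. Let $z\in W^1_q(H)$ vanish outside $B_{2\delta}$, and put $1/t=1/q-1/r\ge0$. Since $r>N$, Hölder's inequality and the scaled Sobolev inequality for $|z|$ give
$$\|z\nabla a\|\le C\|z\|_{L_t}\le C\delta^\kappa\|\nabla z\|.$$
Consequently
$$\|\nabla(az)\|\le C\delta^\kappa\|\nabla z\|,\qquad\|az\|_{1,\lambda}\le C\delta^\kappa\|z\|_{1,\lambda}.\tag{14}$$

By Lemma 3, hypothesis (c) and Morrey's inequality,
$$(\nabla\Phi)^{-1}=I+a,\qquad\det\nabla\Phi=1+a,\qquad\mu\circ\Phi=\mu^0+a,\qquad n\circ\Phi=-e_N+a.$$
Here $n\circ\Phi$ is extended to $U$ as the normalization of $-(\nabla\Phi)^{-T}e_N$.

Pull back the differential expressions in (R) by $\Phi$, and compare them with the flat expressions for $(\tilde v,\tilde\pi)$. In (R1) and (R2), the differences are sums of terms of the forms
$$a\nabla^2\tilde v,\qquad a\nabla\tilde\pi,\qquad\nabla(a\nabla\tilde v),\qquad a\nabla(a\nabla\tilde v).$$
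In (R3), they are jumps of terms $a\nabla\tilde v$ and $a\tilde\pi$. The latter may be replaced by $a\tilde\pi^*$, which has the same traces. By (12) and (14), all these terms have size at most $C\delta^\kappa\|F\|$ in the corresponding data norms. Together with the cutoff errors, they define the entries $f',g',h'$ of $F'$.

To define $G'$, let $Z=\lambda u-\nu\nabla\operatorname{div}u-f$. We have just shown that $\|Z\circ\Phi-Z^0\|\le C\delta^\kappa\|F\|$, and $\|Z^0\|\le C\|F\|$ by (12). For $\varphi\in V_{q'}$ on $\Omega$, a change of variables and (13) give
$$|(Z,\nabla\varphi)|=\big|\big((I+a)(Z\circ\Phi),\nabla(\varphi\circ\Phi)\big)\big|\le C\delta^\kappa\|F\|\,\|\nabla\varphi\|_{L_{q'}(\Phi(U))}.$$
By the Hahn–Banach theorem, there is $G'$ vanishing outside $\Phi(U)$ with $Z-G'\in J_q$ and $\|G'\|\le C\delta^\kappa\|F\|$. ∎

*Proof of Proposition 4.* Let $F=(f,G,g,h)$ be any datum.

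**Reduction to $G=f$.** By (b) and (F1), there is $\theta_0\in\mathcal W_q$ with
$$f-G-\rho^{-1}\nabla\theta_0\in J_q,\qquad\|\nabla\theta_0\|\le C\|F\|.$$
Put $f_0=f-\rho^{-1}\nabla\theta_0$ and $F_0=(f_0,f_0,g,h)$. Then $(0,\theta_0)$ solves (R) with datum $F-F_0$.

**Splitting.** Rescale a fixed lattice partition of unity to obtain functions $\zeta_i$ whose supports have diameter less than $\delta/10$, with $|\nabla\zeta_i|\le C/\delta$. Split $F_0$ into the data $F_{i,\pm}=\zeta_i1_{\Omega_\pm}F_0$. If $\lambda_0\ge\delta^{-2}$, then
$$\sum_{i,\pm}\|F_{i,\pm}\|^q\le C\|F\|^q.$$
For each nonzero piece choose $x\in\Omega_\pm\cap\operatorname{supp}\zeta_i$.

- If $\operatorname{dist}(x,\partial\Omega_\pm)\ge\delta/4$, apply Lemma 6 in the interior patch of size $\delta/10$ at $x$.
- Otherwise apply it in the patch of size $\delta$ at a nearest point of $\partial\Omega_\pm$. This is allowed because $\Phi(B_\delta)\supset B_{\delta/2}$.

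In both cases the local solution and its error vanish outside the $4\delta$-neighbourhood of $\operatorname{supp}\zeta_i$. These neighbourhoods have overlap bounded by a constant depending only on $N$.

**Summing and iterating.** Add $(0,\theta_0)$ and all the local solutions. By bounded overlap, the sum converges and solves (R) with a datum $F+F'$, where
$$\|u\|_{2,\lambda}+\|\theta\|_{\mathcal P_q}\le C\|F\|,\qquad\|F'\|\le C\delta^\kappa\|F\|.$$
Fix $\delta$ with $C\delta^\kappa\le\frac12$, and then fix $\lambda_0$ as required above. Repeat the construction with $-F'$ in place of $F$, and continue. The errors tend to zero geometrically, and the series of approximate solutions converges in $W_q^2\times\mathcal P_q$. Its sum solves (R) with datum $F$ and has norm at most $2C\|F\|$. ∎

This completes the proof of Theorem 1.
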